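# The weak coupling limit of copolymer models in a stable domain of attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A copolymer near a selective interface is a random path whose steps carry random charges, each favouring one side of the interface. Caravenna and Giacomin proved that the free energy and the slope of the critical curve are universal at weak coupling if the excursion lengths have a regularly varying mass function with tail index $\alpha\in(0,1)$. We show that a nondegenerate scaling limit of the path is enough. Both conclusions hold for every renewal in the domain of attraction of an $\alpha$-stable law, and for every random walk attracted to a strictly stable law that charges both half-lines. Our moment assumptions on the charges cannot be weakened. At the endpoints $\alpha=0$ and $\alpha=1$ the free energy remains universal, but the slope does not. In the second class, which contains every excursion law of finite mean, we find the exact asymptotics of the critical curve.

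## 1. Introduction

### 1.1. The discrete models

Let $\Delta=(\Delta_n)_{n\ge1}$ be a random sequence in $\{0,1\}$ with law $\mathbf P$. It describes a chain of monomers, with $\Delta_n=1$ when the $n$th monomer lies below the interface. For $\lambda,h\ge0$ the partition function is
$$Z_{N,\omega}=\mathbf E\exp\Big(-2\lambda\sum_{n=1}^N\Delta_n(\omega_n+h)\Big).\tag{1.1}$$
The charges $\omega_n$ are i.i.d., with law $\mathbb P$, and independent of $\Delta$. We always assume
$$\mathbb E\omega_1=0,\qquad \mathbb E\omega_1^2=1.\tag{1.2}$$
For statements about the critical curve we also need a one-sided condition on $\mathrm M(t)=\mathbb Ee^{t\omega_1}$:
$$\mathrm M(-t)<\infty\quad\text{for some }t>0.\tag{1.3}$$

We consider two choices of $\Delta$.

*Renewal models.* Let $0=\tau_0<\tau_1<\cdots$ be a persistent renewal process on the integers. On each excursion $(\tau_{j-1},\tau_j]$ the sequence $\Delta$ is constant, and its value is set by an independent fair coin. Write
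$$K(n)=\mathbf P(\tau_1=n),\qquad \overline K(x)=\mathbf P(\tau_1>x),\qquad \Lambda(x)=\mathbf E\min(\tau_1,x).$$
For $\alpha\in[0,1]$ our hypothesis is:

**(R$_\alpha$)** $\Lambda$ is regularly varying with index $1-\alpha$.

For $\alpha<1$ this says that $\overline K$ is regularly varying with index $-\alpha$. It allows very irregular $K$, including laws whose support has zero density. Every law of finite mean satisfies (R$_1$).

*Random walk models.* Let $S$ be a real random walk with $S_0=0$, and put $\Delta_n=\mathbf 1_{\{S_n<0\}}$. Our hypothesis is:

**(S)** For some $d_n\to\infty$, $S_n/d_n$ converges in law to a variable that takes both signs with positive probability.

The limit is then $Y_1$, where $Y$ is a strictly stable Lévy process with index $s\in(0,2]$ and positivity parameter $\rho=\mathbf P(Y_1>0)\in(0,1)$.

### 1.2. The free energy and the critical curve

Set
$$\mathrm F(\lambda,h)=\max\Big(0,\limsup_{N\to\infty}\frac1N\mathbb E\log Z_{N,\omega}\Big),\qquad h_c(\lambda)=\sup\{h\ge0:\mathrm F(\lambda,h)>0\},\tag{1.4}$$
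with $\sup\emptyset=0$. All our results also hold with $\liminf$ in (1.4). The customary assumption on a renewal model is
$$K(n)\sim L(n)\,n^{-1-\alpha},\qquad \alpha\ge0,\quad L\text{ slowly varying}.\tag{1.5}$$
Under it the limit in (1.4) exists and is nonnegative, so $\mathrm F$ is the usual free energy.

Bolthausen and den Hollander [5] identified the limits of $a^{-2}\mathrm F(a\lambda,ah)$ and $h_c(\lambda)/\lambda$ for the simple random walk with binary charges. More general charges were treated in [11]. Caravenna and Giacomin [8, Theorem 1.5] extended both limits to laws satisfying (1.5) with $\alpha\in(0,1)$, and to charges with two-sided exponential moments. Their proof uses (1.5) through a local renewal theorem. In [8, Section 1.6] they ask what happens for walks attracted to a non-Gaussian stable law.

Under (1.5), the limiting slope is $1$ for $\alpha=0$ [3]. It lies strictly between $1/(1+\alpha)$ and $1$ for $\alpha\in(0,1)$ [6, 13]. It equals $(2+\alpha)/(2+2\alpha)$ for $\alpha>1$ [1, 6].

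### 1.3. The continuum models

Let $\beta$ be a Brownian motion under $\mathbb P$, and let $\Delta(\cdot)$ be one of the following processes.

* Under (R$_\alpha$) with $\alpha\in(0,1)$, attach independent fair values in $\{0,1\}$ to the gaps of the $\alpha$-stable regenerative set. This is the model of [8].
* Under (S), put $\Delta(t)=\mathbf 1_{\{Y_t<0\}}$.

Define
$$\widetilde{\mathrm F}(\lambda,h)=\lim_{t\to\infty}\frac1t\mathbb E\log\mathbf E\exp\Big(-2\lambda\int_0^t\Delta(u)\,(d\beta(u)+h\,du)\Big).\tag{1.6}$$
This function depends only on $\alpha$, respectively on $(s,\rho)$. Scale invariance gives
$$\widetilde{\mathrm F}(\lambda,h)=\lambda^2\,\widetilde{\mathrm F}(1,h/\lambda),\tag{1.7}$$
so the critical curve is a line of slope $\widetilde{\mathrm m}=\sup\{h\ge0:\widetilde{\mathrm F}(1,h)>0\}$.

### 1.4. The main results

**Theorem 1.1.** *Assume (1.2), and either (R$_\alpha$) with $\alpha\in(0,1)$ or (S). The limit (1.6) exists, and for all $\lambda,h\ge0$*
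$$\lim_{a\searrow0}a^{-2}\,\mathrm F(a\lambda,ah)=\widetilde{\mathrm F}(\lambda,h).\tag{1.8}$$
*If (1.3) also holds, then*
$$\lim_{\lambda\searrow0}h_c(\lambda)/\lambda=\widetilde{\mathrm m}.\tag{1.9}$$

To describe the endpoints, put for $\ell,n\in\mathbb N$
$$p_\ell(n)=\frac{\ell}{\Lambda(\ell)}\mathbf P\big(n\ell<\tau_1\le(n+1)\ell\big),\qquad \Gamma(\ell)=\inf\Big\{\gamma>0:\sum_{n\ge1}p_\ell(n)^\gamma\le1\Big\}.$$

**Theorem 1.2.** *Assume (1.2). Under (R$_0$), relation (1.8) holds with limit $0$. Under (R$_1$), it holds with limit $\max(0,\lambda^2/2-\lambda h)$. Under (R$_1$) and (1.3),*
$$\frac{h_c(\lambda)}{\lambda}=\frac{1+\Gamma(\lfloor\lambda^{-2}\rfloor)}2+o(1)\qquad(\lambda\searrow0),\tag{1.10}$$
*and all limit points of this ratio lie in $[1/2,3/4]$.*

If (1.5) holds with $\alpha\ge1$, Potter's bounds give $\Gamma(\ell)\to1/(1+\alpha)$. Thus (1.10) contains the formula of [1]. Without (1.5), however, the tail index determines the slope only when it lies in $(0,1)$.

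**Proposition 1.3.** *Assume (1.2) and (1.3). Let $\mathbf P(\Xi>x)=x^{-\alpha}$ for $x\ge1$.*

1. *For $\alpha>1$ and $d\in\mathbb N$, the variable $\tau_1=\lceil \Xi^{1/d}\rceil^d$ has $\overline K(x)\sim x^{-\alpha}$ and gives the slope $\frac12+\frac1{4+2d(\alpha-1)}$.*
2. *For $\alpha=1$, the variables $\lceil\Xi\rceil$ and $\lceil\exp\sqrt{\lceil\log^2\Xi\rceil}\,\rceil$ both have $\overline K(x)\sim1/x$. They give the slopes $3/4$ and $2/3$.*
3. *For some law of finite mean, $h_c(\lambda)/\lambda$ has no limit.*
4. *For some law satisfying (R$_0$), $\liminf_{\lambda\searrow0}h_c(\lambda)/\lambda=0$.*

**Remark 1.4.** The moment assumptions in Theorem 1.1 are sharp. By convexity, replacing each charge by its conditional expectation given a finite partition lowers $\mathrm F$.

If the charges are centred with infinite variance, this produces bounded charges of arbitrarily large variance. Since $\widetilde{\mathrm m}>0$ (Lemma 3.3), relations (1.7) and (1.8) then give $a^{-2}\mathrm F(a\lambda,ah)\to\infty$ for $\lambda>0$.

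If (1.3) fails and (1.5) holds, the same replacement and the bound $h_c(\lambda)\ge\frac{1+\alpha}{2\lambda}\log\mathrm M(-\frac{2\lambda}{1+\alpha})$ of [3] give $h_c(\lambda)=\infty$ for all $\lambda>0$.

**Remark 1.5.** The path hypotheses in Theorem 1.1 are necessary for the rescaled path to converge to the stated limit. For renewals this is the Dynkin–Lamperti theorem [2, Section 8.6]. We do not prove that they are necessary for (1.8) itself, and we do not compute $\widetilde{\mathrm m}$.

### 1.5. Outline of the paper

Section 2 collects tools common to all the models. Section 3 studies the continuum models and proves (1.8). The main difficulty is the upper bound in (1.9), proved in Section 4. We replace the comparison of path laws in [5, 8] by a finite-volume criterion, reached in three steps.

1. In a delocalized continuum model, fractional moments below a critical order grow at most linearly.
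2. After a small increase of $h$, moments slightly above that order decay exponentially in the number of returns to the interface.
3. A spectral radius argument sums this bound over the length of the polymer. The result passes to the discrete model by weak convergence and one tail estimate.

Section 5 treats the endpoints. The tail estimate for random walks is proved in the Appendix.

Several ideas are borrowed. Rare stretches come from [3], and fractional moments with coarse graining from [4, 10, 13]. That these two methods meet at the order $1/(1+\alpha)$ was exploited for $\alpha>1$ in [1]; see also [6]. The use of Hölder's inequality to trade $\lambda$ against $h$ is from [5]. Step 3 adapts Brandenburg's argument for weighted convolution algebras [7].

## 2. Preliminary considerations

### 2.1. Rescaling and contacts

The function $\log Z_{N,\omega}$ is convex in $\lambda$ and vanishes at $\lambda=0$. Hence $\mathrm F$ and $h_c$ are nondecreasing in $\lambda$, while $\mathrm F$ is nonincreasing in $h$. The limiting free energies are continuous, by (1.7) and their Lipschitz dependence on $h$. It therefore suffices to take $a=\ell^{-1/2}$ with $\ell\in\mathbb N$, and $\lambda>0$.

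At *level* $\ell$, put $\Delta(t)=\Delta_{\lceil t\ell\rceil}$ and let $\beta$ interpolate linearly the values $\beta(n/\ell)=\ell^{-1/2}\sum_{i\le n}\omega_i$. Level $\infty$ is the continuum model. At every level set
$$H_{u,v}=-2\lambda\int_u^v\Delta(t)\,(d\beta(t)+h\,dt).$$
Thus level $\ell$ is the model (1.1) with parameters $(\lambda/\sqrt\ell,h/\sqrt\ell)$. At level $\infty$ we use a jointly measurable version of the Wiener integral, obtained by expansion in an orthonormal basis. A *block* is an interval $[j-1,j]$ with $j\in\mathbb N$.

Each model is driven by a Markov process $X$, for which we choose a compact set of states $\mathcal C$.

* For renewals, $X(t)=(r(t),\Delta(t))$, where $r(t)$ is the distance from $t$ to the first rescaled renewal point in $[t,\infty)$. From the state $(r,\xi)$, the renewal starts at $r$ and $\Delta=\xi$ on $(0,r]$. We take $\mathcal C=\{r\le1\}$.
* For walks, $X(t)=X(0)+S_{\lceil t\ell\rceil}/d_\ell$, or $X(0)+Y_t$ at level $\infty$. We take $\mathcal C=[-R,R]$, with $R\ge2$ to be chosen.

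The original starting state lies in $\mathcal C$. An integer $j$ is a *contact* if $X(j)\in\mathcal C$, and $T_k$ denotes the $k$th positive contact. For an initial law $\nu$, write
$$Z_n(\nu;A)=\mathbf E_\nu[e^{H_{0,n}};A],\qquad Z_n^{\rm c}(\nu)=Z_n(\nu;X(n)\in\mathcal C).$$
We omit $A$ when it is the whole space. For $\gamma\in(0,1)$, let
$$z_n^{\rm f}=\sup_\nu\mathbb E Z_n(\nu)^\gamma,\qquad z_n^{\rm c}=\sup_{\nu(\mathcal C)=1}\mathbb EZ_n^{\rm c}(\nu)^\gamma,\qquad \phi(n)=\inf_{x\in\mathcal C}\mathbb E\log Z^{\rm c}_n(x).$$
A superscript indicates the level when needed. Constants $c,C$ never depend on $\ell$, $n$ or the initial state. Free energies may be computed along integer times, since at each level part of a block changes $\mathbb E\log Z$ by a bounded amount.

### 2.2. Elementary bounds

*Cutting.* Let $A$ concern the path up to time $m$, and $A'$ the path shifted by $m$. The Markov property gives
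$$Z_{m+n}(\nu;A\text{ and then }A')=Z_m(\nu;A)\,\widehat Z_n(\nu';A').\tag{2.1}$$
The hat denotes shifted charges. The law $\nu'$ of $X(m)$ under the weighted path measure depends only on the charges before $m$. So we may condition on these charges and bound the $\gamma$-moment of the second factor by a supremum over deterministic initial laws. By concavity, its expected logarithm is at least the infimum over initial states. In particular, $z^{\rm f}$ is submultiplicative and $\phi$ is superadditive.

*Jensen's inequality for the path.* With $f(t)=\mathbf E_\nu[\Delta(t)\mid A]$,
$$\log Z_n(\nu;A)\ge\log\mathbf P_\nu(A)-2\lambda\int_0^nf(t)\,(d\beta(t)+h\,dt).\tag{2.2}$$

*Jensen's inequality for the charges.* Assume (1.3), so that $\log\mathrm M(-t)\sim t^2/2$ as $t\searrow0$. Suppose that $A$ forces $\Delta=1$ on $j$ given blocks, and $\Delta=0$ on all other blocks apart from $k$ given ones. Averaging first over the charges in these $k$ blocks gives, for large $\ell$,
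$$\mathbb EZ_n(\nu;A)^\gamma\le\mathbf P_\nu(A)^\gamma e^{c_1k+\psi j}.\tag{2.3}$$
Here $c_1=3\lambda^2$ and
$$\psi=\ell\log\mathrm M(-2\gamma\lambda/\sqrt\ell)-2\gamma\lambda h\longrightarrow2\gamma\lambda(\gamma\lambda-h).$$
For Gaussian charges, and at level $\infty$, $\psi$ equals its limit.

We use the inequality $(\sum x_i)^\gamma\le\sum x_i^\gamma$ without further mention.

**Lemma 2.1.** *Consider any renewal model, or a walk satisfying (S), with Gaussian charges. Let $\varepsilon>0$ and $2\gamma\lambda^2\le\varepsilon$. One can choose $\mathcal C$ so that at every level*
$$z^{\rm f}_n\le Cn^2\max_{0\le j\le n}z^{\rm c}_j\,e^{2\gamma\varepsilon(n-j)}.\tag{2.4}$$
*Moreover, for $x\in\mathcal C$, all limit points of $t^{-1}\mathbb E\log Z_t(x)$ as $t\to\infty$ lie between $\phi(n)/n$ and $(\gamma n)^{-1}\log z_n^{\rm f}$.*

*Proof.* The last assertion follows from (2.1) and Jensen's inequality.

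Choose $m$ with $e^{\gamma\varepsilon m}\ge3$, and let $A$ be the event that none of $0,\dots,m-1$ is a contact. For renewals, $\Delta$ is constant on $(0,m]$ on this event. For walks, tightness lets us choose $R$ so that, from any state and at any level, the probability of $A$ with nonconstant $\Delta$ is at most $e^{-c_1m/\gamma}$. By (2.3),
$$\mathbb EZ_m(\nu;A)^\gamma\le1+e^{\gamma\varepsilon m}+1\le e^{2\gamma\varepsilon m}.$$
By (2.1), a stretch of length $j$ with no interior contact therefore has $\gamma$-moment at most $Ce^{2\gamma\varepsilon j}$. Decomposing at the first and last contacts gives (2.4). ∎

### 2.3. Convergence in finite volume

The next lemma is Lindeberg's replacement argument; compare [9, 11].

**Lemma 2.2.** *Let $Q$ be a finite nonzero measure on $[-1,1]^N$, and let $f(\omega)=\log\int e^{t\sum_iy_i\omega_i}Q(dy)$. Let $\varphi$ have bounded first three derivatives. Under (1.2), replacing the charges by standard Gaussians changes $\mathbb E\varphi(f)$ by $N\,o(t^2)$ as $t\to0$, uniformly in $N$ and $Q$.*

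*Proof.* We have $|\partial_i^k(\varphi\circ f)|\le C|t|^k$ for $k\le3$. Replace one charge at a time and expand to second order. Each replacement costs at most $C\,\mathbb E\min(t^2\omega_1^2,|t\omega_1|^3)+C|t|^3=o(t^2)$. ∎

Taking $\varphi(y)=y$ reduces all statements on the limit of the free energy to Gaussian charges.

**Lemma 2.3.** *In the setting of Theorem 1.1, assume (1.3). If $A$ is determined by the contacts among $1,\dots,n$, then*
$$\limsup_{\ell\to\infty}\sup_{\nu(\mathcal C)=1}\mathbb EZ^\ell_n(\nu;A)^\gamma\le\sup_{\nu(\mathcal C)=1}\mathbb EZ^\infty_n(\nu;A)^\gamma.$$
*Also $\liminf_\ell\phi^\ell(n)\ge\phi^\infty(n)$ for $n\ge2$.*

*Proof.* By compactness it suffices to consider initial laws $\nu_\ell\to\nu$. By Skorokhod's functional limit theorem [12], the rescaled walk converges to $Y$, and the rescaled sequence $(\tau_j)$ converges to the stable subordinator. Couple the paths and initial states so that they converge almost surely.

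For walks, the limit spends zero time at $0$ and avoids $\pm R$ at positive integer times. For renewals, the gaps of the limit have full Lebesgue measure. Each is a limit of discrete gaps, to which we give the same sign. Moreover, the limiting set almost surely meets $(j,j+1)$ whenever it meets $[j,j+1]$, for $j\ge1$. In both cases $\Delta^\ell\to\Delta^\infty$ in $L^2[0,n]$, and the contact indicators converge.

Realize Gaussian charges as increments of one Brownian motion. The Hamiltonians then converge in probability and have bounded exponential moments. Hence $Z_n^\ell(\nu_\ell;A)\to Z_n^\infty(\nu;A)$ in $L^1$.

Lemma 2.2 with $\varphi(y)=\exp(-ue^y)$, $u>0$, extends the convergence in law to general charges. First moments are bounded, so $\gamma$-moments converge. Finally, in the Gaussian case $\log Z_n^{\rm c}$ is bounded in $L^2$, by (2.2) and $\log z\le z$. Its mean therefore converges, and Lemma 2.2 applies again. ∎

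### 2.4. Rare stretches

Let $\mathcal L_n=\{\int_0^n\Delta\le2,\ X(n)\in\mathcal C\}$. The following lemma holds at any level and for any set of states $\mathcal C$.

**Lemma 2.4.** *Let $E$ be an event for the charges in $[0,m]$, with $p=\mathbb P(E)>0$. Let $G\ge0$, $q>0$ and $N,D\in\mathbb N$. Suppose that for every $x\in\mathcal C$:*

* *$\mathbb E[\log Z^{\rm c}_m(x)\mid E]\ge G$;*
* *$\mathbf P_x(\mathcal L_n)\ge q$ for at least $N$ integers $n\in[1,D]$.*

*If*
$$(1-e^{1-pN/m})\,G>\log(1/q)+4\lambda h+9\lambda,\tag{2.5}$$
*then $\chi(n)=\inf_{x\in\mathcal C}\mathbb E\log Z_n(x)$ satisfies $\liminf_n\chi(n)/n>0$.*

*Proof.* Fix $x$. Among its $N$ integers select $n_1<\dots<n_J$, with $J=\lceil N/m\rceil$ and spacings at least $m$. Let $I$ be the first $i<J$ for which the charges in $[n_i,n_i+m]$ satisfy $E$, and put $\sigma=n_I+m$. If there is no such $i$, put $I=J$ and $\sigma=n_J$. Then $\sigma$ is a stopping time for the charges, and $\mathbb P(I<J)\ge1-e^{1-pN/m}$.

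By (2.2), $\log Z_{n_i}(x;\mathcal L_{n_i})\ge\log q-4\lambda h-2\lambda\xi_i$, where $\mathbb E\xi_i^2\le2$. Both $\xi_i$ and $\{I\ge i\}$ depend only on the charges before $n_i$. By the Cauchy–Schwarz inequality,
$$\mathbb E|\xi_I|\le\sqrt2\Big(1+\sum_{i\ge1}p(1-p)^{(i-1)/2}\Big)\le3\sqrt2.$$
Cutting at $n_I$ and using (2.5), we get $\mathbb E\log Z^{\rm c}_\sigma(x)\ge\delta$ for some $\delta>0$ independent of $x$. Cutting at $\sigma$ gives
$$\chi(n)\ge\delta+\min_{1\le j\le D+m}\chi(n-j)\qquad(n\ge D+m).$$
Since $\chi(n)\ge-2\lambda hn$, iteration finishes the proof. ∎

## 3. A closer look at the continuum models

In Sections 3 and 4 we work in the setting of Theorem 1.1. Put $\theta=\alpha$ for renewals and $\theta=1/s$ for walks, and let
$$\gamma_c=\frac1{1+\theta}.$$
We use the following facts on strictly stable laws with $0<\rho<1$ [14, 15]. Their densities are continuous, strictly positive and unimodal. One has $s\rho\le1$ and $s(1-\rho)\le1$. If $s<1$, the density is of order $|y|^{-1-s}$ at both infinities.

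### 3.1. Mixing and return estimates

**Lemma 3.1.** *At level $\infty$ there is a probability measure $\mu$ such that, for $x\in\mathcal C$ and $n\ge2$,*
$$c\,\mathbf P_x(X(2)\in\cdot)\le\mu\le C\,\mathbf P_x(X(3)\in\cdot),\qquad \mathbf P_x(\mathcal L_n)\ge cn^{-1-\theta}.\tag{3.1}$$
*The last bound also holds with $1-\Delta$ in place of $\Delta$.*

*Proof.* Consider renewals started at $(r,\xi)$. For $j=2,3$ the sign $\Delta(j)$ is fair and independent of $r(j)$. By [8, (2.10)], $r(j)$ has density
$$\frac{\sin\pi\alpha}\pi\,\frac{t^\alpha}{y^\alpha(y+t)},\qquad t=j-r\in[1,3].$$
These densities are comparable to one another, which gives $\mu$. For the last bound, require the excursion straddling time $2$ to have the desired sign and to end in $[n,n+1]$.

For walks, let $\mu$ be the law of $X(2)$ when $X(0)$ is uniform on $[-R-1,R+1]$. Unimodality and positivity show that the density $f$ of $Y_2$ satisfies $f(y)\le C\int_{-1}^1f(y+u)\,du$. This gives the first inequality. Positivity of the density of $Y_1$ gives the second.

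For the last bound we use the classical cyclic shift argument. Let $m=n-1$ and $b(t)=Y_t-tY_m/m$. Shifting the increments cyclically by $u\in[0,m]$ preserves both $Y_m$ and the law of the path. If $Y_m\ge0$, the shifted path is negative for a time at most $\mathrm{Leb}\{t\le m:b(t)<b(u)\}$. This quantity is at most $1$ for a set of $u$ of measure at least $1$. Averaging over $u$,
$$\mathbf P\Big(\int_0^m\mathbf 1_{\{Y_t<0\}}dt\le1,\ Y_m\in[0,1]\Big)\ge\frac1m\mathbf P(Y_m\in[0,1])\ge cm^{-1-\theta}.$$
Precede this event by $\{X(1)\in[0,1]\}$. For $1-\Delta$, apply the argument to $-Y$. ∎

Averaging over the charges of the first two blocks, we obtain at level $\infty$
$$z^{\rm c}_{n+2}\le C\,\mathbb EZ_n^{\rm c}(\mu)^\gamma.\tag{3.2}$$
Next apply Jensen's inequality to $H_{0,3}$, under the path measure weighted by the remaining blocks. For $x\in\mathcal C$ this gives
$$\mathbb E[\log Z^{\rm c}_{n+3}(x)\mid\text{charges after time }3]\ge\log\widehat Z^{\rm c}_n(\mu)-C.\tag{3.3}$$

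### 3.2. Existence and convergence of the free energy

We may assume that the charges are Gaussian. Fix $\varepsilon>0$ and take $\gamma,\mathcal C$ as in Lemma 2.1. Let
$$\Phi=\lim_n\phi^\infty(n)/n=\sup_n\phi^\infty(n)/n.$$
This is finite by (2.3), and nonnegative by (2.2) and (3.1).

The variable $\log Z_n^{\rm c}(\mu)$ is $2\lambda\sqrt n$-Lipschitz in the Cameron–Martin norm. Gaussian concentration and (3.3) give
$$\mathbb EZ^{\rm c}_n(\mu)^\gamma\le\exp\big(\gamma\,\mathbb E\log Z_n^{\rm c}(\mu)+2\gamma^2\lambda^2n\big)\le Ce^{\gamma(\Phi+\varepsilon)n}.$$
By (3.2), Lemma 2.3 and (2.4), the quantity $Cn^2e^{\gamma(\Phi+2\varepsilon)n}$ bounds both $z_n^{\rm f}$ at level $\infty$ and its upper limit as $\ell\to\infty$.

Now apply the last assertions of Lemmas 2.1 and 2.3, and let $n\to\infty$. All limit points in (1.6), and all limit points of $\ell\,\mathrm F(\lambda/\sqrt\ell,h/\sqrt\ell)$, lie in $[\Phi,\Phi+2\varepsilon]$. Since $\varepsilon$ is arbitrary, the limit (1.6) exists and (1.8) holds. ∎

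### 3.3. Fractional moments in the delocalized regime

**Lemma 3.2.** *If $\widetilde{\mathrm F}(\lambda,h)=0$ and $\gamma<\gamma_c$, then $z_n^{\rm c}\le Cn$ at level $\infty$.*

*Proof.* Fix $\gamma'\in(\gamma,\gamma_c)$, and choose $B$ with $1-e^{1-B}\ge\gamma'/\gamma_c$. For large $y$, let $E$ be the event that $Z_n^{\rm c}(\mu)$, evaluated on the charges in $[3,n+3]$, exceeds $y$. Suppose that $p=\mathbb P(E)>0$. By (3.1) and (3.3), the two conditions in Lemma 2.4 hold with
$$m=n+3,\qquad G=\log y-C,\qquad N=\lceil Bm/p\rceil,\qquad q=c(N+1)^{-1/\gamma_c}.$$
The free energy vanishes, so (2.5) fails. This yields $\gamma'\log y\le\log N+C$, that is, $p\le Cny^{-\gamma'}$. Integrate this tail bound and use (3.2). ∎

**Lemma 3.3.** *We have $\widetilde{\mathrm m}\ge\max(\gamma_c,1/2)$.*

*Proof.* Take $\lambda=1$. Apply (2.2) to the event $\mathcal L_n$ defined with $1-\Delta$. There $\int f^2\ge\int(2f-1)\ge n-4$, so
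$$z_n^{\rm c}\ge cn^{-\gamma(1+\theta)}e^{2\gamma(\gamma-h)n}.$$
By Lemma 3.2, $\widetilde{\mathrm F}(1,h)=0$ forces $h\ge\gamma_c$.

It remains to treat walks with $s<1$ and $h<1/2$. Let $m$ be large and $N=\lceil e^{(1/2+\varepsilon)m}\rceil$. Put $y=AN^{1/s}$ and $q=\frac12\min(\rho,1-\rho)$. Choose the constant $A$ so that $\mathbf P(\sup_{t\le N}|Y_t|\ge y/4)\le q$.

We use Lemma 2.4 with $\mathcal C=[y,2y]$. For $x\in\mathcal C$ and $n\le N$ we have $\mathbf P_x(\mathcal L_n)\ge q$: require the displacement to stay below $y/4$, and $Y_n$ to point towards the centre of $\mathcal C$.

Next require that $X(1)\in[-2y,-y]$, that $X$ then move by less than $y/4$ until time $m-1$, and that $X(m)\in\mathcal C$. This has probability at least $cy^{-2s}\ge c'N^{-2}$. Take
$$E=\{\beta(m-1)-\beta(1)\le-(m-2)\},$$
so that $p=e^{-m/2+o(m)}$. By (2.2) we may take
$$G=2(1-h)m-2\log N-C\ge(1-2h-2\varepsilon)m-C'.$$
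Thus (2.5) holds for small $\varepsilon$ and large $m$. The process started at $0$ is in $\mathcal C$ at time $1$ with positive probability, so $\widetilde{\mathrm F}(1,h)>0$. ∎

## 4. The proof of the main result

Relation (1.8) gives $\liminf h_c(\lambda)/\lambda\ge\widetilde{\mathrm m}$. For the converse, fix $\lambda=1$ and $h>\widetilde{\mathrm m}$. We must show that the free energy vanishes at all large finite levels.

Choose $\lambda'>1$ and $h'<h$ with $h'>\widetilde{\mathrm m}\lambda'$. By Lemma 3.3 we can then fix
$$\gamma_c<\gamma<\min(\lambda'\gamma_c,\,h,\,1).$$
Define
$$b_k(n)=\sup_{\nu(\mathcal C)=1}\mathbb EZ_n(\nu;T_k=n)^\gamma,\qquad |b|_\eta=\sum_{n\ge1}n^\eta b(n).$$
Cutting at $T_k$ gives $b_{k+j}\le b_k*b_j$. Since $n^\eta$ is subadditive for $\eta\in(0,1]$, it follows that
$$|b_{k+j}|_0\le|b_k|_0|b_j|_0,\qquad |b_{jk}|_\eta\le j\,|b_k|_\eta\,|b_k|_0^{\,j-1}.\tag{4.1}$$

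### 4.1. Step 1: A single excursion

**Proposition 4.1.** *One can choose $\mathcal C$ and $\eta\in(0,1]$ so that, at all large finite levels,*
$$|b_1|_\eta\le C,\qquad \sup_{\nu(\mathcal C)=1}\mathbb EZ_n(\nu;T_1>n)^\gamma\le Cn.\tag{4.2}$$

*Proof.* For walks, see the Appendix. For renewals, put $U(\ell)=\mathbf E|\tau\cap[0,\ell)|$. Wald's identity, applied to the increments truncated at $\ell$, gives
$$\ell/\Lambda(\ell)\le U(\ell)\le2\ell/\Lambda(\ell).\tag{4.3}$$
If $T_1=n\ge2$, some excursion starts in $[0,1)$ and has rescaled length in $(n-1,n+1]$. In particular $\Delta$ is constant on $(1,n]$. As $\psi\le0$ for large $\ell$, (2.3) gives $b_1(1)\le C$ and
$$b_1(n)\le C\big(p_\ell(n-1)^\gamma+p_\ell(n)^\gamma\big),\qquad n\ge2.\tag{4.4}$$
It also bounds the second quantity in (4.2) by $2e^{c_1}$.

Let $\varepsilon_\ell=\sup_{x\ge\ell}x\overline K(x)/\Lambda(x)\le1$. For every $\varepsilon>0$, Potter's bounds [2, Theorem 1.5.6] give
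$$\sum_{j\ge n}p_\ell(j)\le\varepsilon_\ell\frac{\Lambda(n\ell)}{n\Lambda(\ell)}\le C\varepsilon_\ell\,n^{-\alpha+\varepsilon}.$$
By Hölder's inequality,
$$\sum_{n\le j<2n}p_\ell(j)^\gamma\le C\varepsilon_\ell^\gamma\,n^{1-\gamma(1+\alpha-\varepsilon)}.\tag{4.5}$$
The exponent is negative for small $\varepsilon$. Summing over dyadic $n$ proves (4.2). ∎

We record the resulting criterion:

**(C)** If (4.2) holds at a given level and $|b_k|_0<1$ for some $k$, then the free energy vanishes at that level.

Indeed, (4.1) then gives $\sum_k|b_k|_0<\infty$. Cutting at the last contact gives $\mathbb EZ_n(x)^\gamma=O(n)$ for $x\in\mathcal C$, and Jensen's inequality concludes.

### 4.2. Step 2: Exponential decay in the number of contacts

We work at level $\infty$, and primes refer to the parameters $(\lambda',h')$. We have
$$H_{0,n}=H'_{0,n}/\lambda'-2(h-h')\int_0^n\Delta.$$
With $w=2(h-h')\lambda'/(\lambda'-1)$, Hölder's inequality gives
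$$Z_n(\nu;T_k=n)\le Z_n'^{\,\rm c}(\nu)^{1/\lambda'}\;\mathbf E_\nu\big[e^{-w\int_0^{T_k}\Delta};T_k<\infty\big]^{1-1/\lambda'}.$$
By Lemma 3.1, $\mathbf P_x(\int_0^3\Delta\ge1)\ge c$ on $\mathcal C$. The intervals $[T_{3j},T_{3j}+3]$ do not overlap, so the Markov property bounds the last expectation by $Ce^{-ck}$.

Since $\widetilde{\mathrm F}(\lambda',h')=0$ and $\gamma/\lambda'<\gamma_c$, Lemma 3.2 now gives, for some $c_2>0$,
$$b_k^\infty(n)\le Cn\,e^{-c_2k}\qquad(k,n\ge1).\tag{4.6}$$

### 4.3. Step 3: Summing over the length

Suppose that the free energy is positive along a sequence $\ell\to\infty$. Pass to a subsequence along which every $b^\ell_k(n)$ converges, and call the limit $\bar b_k(n)$.

By (4.1) and (4.2), $|b_k^\ell|_\eta$ is bounded in $\ell$ for each $k$. Hence $|\bar b_k|_\eta<\infty$ and $|b_k^\ell|_0\to|\bar b_k|_0$. The convolution inequality passes to the limit, so $\bar b$ satisfies (4.1). By Lemma 2.3 it also satisfies (4.6).

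Let $\varrho=\inf_k|\bar b_k|_0^{1/k}$. Criterion (C) forces $\varrho\ge1$. Put $\delta=c_2/4$, and choose $k_0$ with $|\bar b_{k_0}|_0\le(\varrho e^{\eta\delta/2})^{k_0}$.

For $k=jk_0$, split the sum defining $|\bar b_k|_0$ at $n=e^{\delta k}$. Use (4.6) below this point and (4.1) above it:
$$\varrho^k\le|\bar b_k|_0\le Ce^{(2\delta-c_2)k}+e^{-\eta\delta k}|\bar b_k|_\eta\le Ce^{-c_2k/2}+j\,|\bar b_{k_0}|_\eta\,e^{-\eta\delta k/2}\varrho^k.$$
The right side is $o(\varrho^k)$ as $j\to\infty$, a contradiction. This proves Theorem 1.1. ∎

## 5. The endpoints

### 5.1. The free energy

Under (R$_0$), Markov's inequality for the time spent before the first increment exceeding $n\ell$ gives
$$\mathbf P(\tau\cap[\ell,n\ell]\ne\emptyset)\le\frac{\mathbf E[\tau_1;\tau_1\le n\ell]}{\ell\,\overline K(n\ell)}.$$
This tends to $0$ by Karamata's theorem. For Gaussian charges, (2.3) then gives $z_n^{\rm c}\to0$ for each $n\ge2$. Lemma 2.1 shows that the rescaled free energy tends to $0$.

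Now assume (R$_1$), and write $g=\lambda^2/2-\lambda h$. Since $x\overline K(x)\le2(\Lambda(x)-\Lambda(x/2))$, we have $\varepsilon_\ell\to0$. In particular $\sum_np_\ell(n)\to0$.

**Lemma 5.1.** *Fix $n\ge2$ and let $Z^\circ=\mathbf E_\nu[e^{H_{1,n}};X(n)\in\mathcal C]$. As $\ell\to\infty$, uniformly in $\nu$ carried by $\mathcal C$,*
$$\log Z^\circ+\lambda(\beta(n)-\beta(1))-(n-1)g\longrightarrow0\quad\text{in }L^1(\mathbb P).$$

*Proof.* Consider the excursions that start between the initial renewal and time $n+1$. By (4.3), the expected number of these with rescaled length above $\varepsilon$ is at most $(n+2)U(\ell)\overline K(\varepsilon\ell)$, which tends to $0$. So $n$ is a contact with probability tending to $1$.

The signs are independent. A conditional variance bound therefore gives, for two independent copies,
$$\int_1^n\Delta\to\frac{n-1}2,\qquad\int_1^n\Delta\Delta'\to\frac{n-1}4\qquad\text{in probability}.$$
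Let $\mathcal E=\exp(-\lambda(\beta(n)-\beta(1))+(n-1)g)$. For Gaussian charges, direct integration shows that $\mathbb E(Z^\circ)^2$ and $\mathbb E[Z^\circ\mathcal E]$ both tend to
$$\mathbb E\mathcal E^2=e^{(3\lambda^2-2\lambda h)(n-1)}.$$
Hence $Z^\circ-\mathcal E\to0$ in $L^2$. The logarithms are bounded in $L^2$, as in Lemma 2.3, so the claim follows.

For general charges, apply Lemma 2.2 with $y_i=\Delta_i-\frac12$ and $\varphi(y)=\sqrt{1+y^2}-1$. ∎

Treating the first block as in (3.2) and (3.3), we get
$$\limsup_{\ell\to\infty}z_n^{\rm c}\le Ce^{\gamma n(g+\gamma\lambda^2/2)}\quad\text{under (1.3)},\tag{5.1}$$
$$\mathbb E[\log Z_n^{\rm c}(\nu)\mid\text{charges after time }1]\ge\log Z^\circ-2\lambda h.\tag{5.2}$$
In particular $\liminf_\ell\phi^\ell(n)\ge(n-1)g-2\lambda h$. Lemma 2.1 now gives the limit $\max(0,g)$ for the rescaled free energy.

### 5.2. The critical curve under (R$_1$)

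The estimates (4.3)–(4.5) remain valid, with (4.4) requiring $\gamma\lambda<h$. By (4.5), $\limsup\Gamma(\ell)\le1/2$. Take a sequence of levels along which $\Gamma(\ell)\to\Gamma$. By monotonicity of $h_c$, relation (1.10) follows if we show, for each fixed $\lambda>0$, that
$$\sqrt\ell\,h_c(\lambda/\sqrt\ell)\to\lambda(1+\Gamma)/2$$
along this sequence.

*Upper bound.* Let $\Gamma<\gamma<1$ and $h>\lambda(1+\gamma)/2$, so that $h>\gamma\lambda$. For large $\ell$,
$$\sum_np_\ell(n)^\gamma\le\big(\max_np_\ell(n)\big)^{(\gamma-\Gamma)/2}\to0.$$
By (4.4), $\sum_{n\ge2}b_1(n)\to0$. Since $b_k\le b_1^{*k}$, we get $|b_k|_0\le z_k^{\rm c}+o(1)$ for each $k$. By (5.1), this is eventually below $1$ if $k$ is large. The proof of (C) uses only $|b_1|_0<\infty$ and the second bound in (4.2), and both hold here. So the free energy vanishes.

*Lower bound.* For $\Gamma=0$ this follows from Section 5.1. Otherwise, let $0<\gamma<\Gamma$ and $h<\lambda(1+\gamma)/2$.

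Let $p^*_\ell$ be the decreasing rearrangement of $p_\ell$. For every large $\ell$ there is $N=N_\ell$ with
$$p_\ell^*(N)\ge N^{-1/\gamma}.$$
If not, dominated convergence would give $\sum_np_\ell(n)^{\gamma'}\to0$ along a subsequence for $\gamma'\in(\gamma,\Gamma)$, contradicting the definition of $\Gamma$. Since $\max_np_\ell(n)\to0$, we have $N\to\infty$.

Start from $x=(r,\xi)\in\mathcal C$. By (4.3), with probability at least $p_\ell(n)/2$ an excursion with $\Delta=0$ starts in $[r,r+1)$ and has length in $(n,n+1]$. It ends in $(n,n+3)$. Hence $\mathbf P_x(\mathcal L_{n'})\ge p_\ell(n)/6$ for some $n'\in\{n,n+1,n+2\}$. Thus at least $N/3$ integers, bounded independently of $x$, satisfy
$$\mathbf P_x(\mathcal L_{n'})\ge q:=N^{-1/\gamma}/6.$$

Fix a small $\varepsilon>0$, and let $E_n=\{\beta(n)-\beta(1)\le-\gamma\lambda(n-1)\}$. Take $n$ large, and then $\ell$ large. The central limit theorem, Lemma 5.1 and (5.2) give
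$$\mathbb P(E_n)\ge e^{-(\gamma^2\lambda^2/2+\varepsilon)n},\qquad\inf_{x\in\mathcal C}\mathbb E[\log Z_n^{\rm c}(x)\mid E_n]\ge(\gamma\lambda^2+g-\varepsilon)n.$$

Let $m$ be the largest multiple of $n$ not exceeding $\log N/(\gamma^2\lambda^2/2+2\varepsilon)$. Let $E$ require $E_n$ on each of $m/n$ consecutive intervals. Then $\mathbb P(E)N/m\to\infty$. By (2.1), we may take $G=(\gamma\lambda^2+g-\varepsilon)m$ in Lemma 2.4, while
$$\log(1/q)=(\gamma\lambda^2/2+2\varepsilon/\gamma)\,m+O(1).$$
Since $g+\gamma\lambda^2/2>0$, condition (2.5) holds for small $\varepsilon$ and large $\ell$. The free energy is therefore positive, which proves Theorem 1.2. ∎

### 5.3. Proof of Proposition 1.3

*Parts 1 and 2.* The law of $\lceil\Xi\rceil$ satisfies (1.5). In the other cases, the mass of $(x,2x]$ is carried by about $J(x)$ atoms of comparable sizes and spacings, with $J(x)=x^{1/d}$ or $J(x)=\log x$. Hence
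$$\sum_{k\le n<2k}p_\ell(n)^\gamma\asymp\min(k,J(k\ell))^{1-\gamma}\big(\ell^{1-\alpha}k^{-\alpha}/\Lambda(\ell)\big)^\gamma.$$
We sum over dyadic $k$.

In part 1, take $d\ge2$ and $\frac1{1+d\alpha}<\gamma<\frac1{1+\alpha}$. The terms grow geometrically up to $k_*=\ell^{1/(d-1)}$ and then decay geometrically. The sum has order $k_*^{1-\gamma(2+d(\alpha-1))}$, so $\Gamma(\ell)\to1/(2+d(\alpha-1))$.

In part 2, $\Lambda(\ell)\sim\log\ell$. For $0<\gamma<1/2$ the peak is at $k_*\asymp\log\ell$, and the sum has order $(\log\ell)^{1-3\gamma}$. So $\Gamma(\ell)\to1/3$.

*Part 3.* Let $x_1=2$ and $x_{j+1}=2^{x_j}$. For each $j$, put mass $x_j^{-4}$ on each of $x_j,2x_j,\dots,x_j^2$, and put the remaining mass at $1$. The mean is finite.

At $\ell=x_j$ we have $\sum_np_\ell(n)^\gamma\ge cx_j^{1-3\gamma}$, so $\liminf_j\Gamma(x_j)\ge1/3$. At $\ell=x_j^2$ the sum is at most $x_j^{2\gamma}\sum_{i>j}x_i^{1-4\gamma}$, so $\limsup_j\Gamma(x_j^2)\le1/4$.

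*Part 4.* We work without rescaling. Let $K(n_i)=k_i$, with $k_i$ proportional to $e^{-\sqrt i}$. If $n_{i+1}\ge2n_i$ for all $i$, then $\overline K$ is slowly varying. We choose the $n_i$ inductively.

Given $n_1,\dots,n_j$, put $\gamma=1/(j+1)$ and $h=2\gamma\lambda$. Choose $\lambda=\lambda_j\le1/j$ so small that:

* $\psi_0=\log\mathrm M(-2\gamma\lambda)-2\gamma\lambda h<0$;
* the weights $w_i=k_i\mathrm M(-2\lambda)^{n_j}$ for $i\le j$, and $w_i=k_i/2$ for $i>j$, have sum below $1$.

Choose $\varepsilon>0$ so that $z_i=1+\varepsilon e^{\sqrt i/2}$ satisfies $\sum_iw_iz_i\le1$.

Call an excursion *bad* if it lies below the interface and is longer than $n_j$. Consider the strings with no bad excursion and exactly $a_i$ excursions of length $n_i$ for each $i$. By the multinomial theorem, their total mean weight is at most $\prod_iz_i^{-a_i}$. The sum over $(a_i)$ of the corresponding $\gamma$-moments is therefore at most
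$$\Sigma=\prod_i(1-z_i^{-\gamma})^{-1}<\infty,$$
which does not depend on $n_{j+1},n_{j+2},\dots$

The $\gamma$-moments of a bad excursion sum to at most $e^{\psi_0n_{j+1}}\sum_ik_i^\gamma$. Choose $n_{j+1}$ so that this is below $1/(2\Sigma)$. Cut at the bad excursions, and bound the contribution of the last, incomplete excursion by $2$. This gives $\mathbb EZ_{N,\omega}^\gamma\le4\Sigma$ for all $N$. Hence $h_c(\lambda_j)\le2\lambda_j/(j+1)$. ∎

## Appendix: Proof of Proposition 4.1 for random walks

Between two contacts the walk can cross the interface many times by jumping over $\mathcal C$. We control these crossings with a Lyapunov function. All estimates are uniform over large finite levels.

### A.1. Fluctuation estimates

Put $\hat\rho=1-\rho$ and $X_n^*=\sup_{t\le n}|X(t)-X(0)|$. Let $0<\varepsilon<\min(\rho,\hat\rho)$ and $\delta=s\varepsilon/2$. For $X(0)=0$, $n\in\mathbb N$, $y\ge0$ and $0<b<s$, we claim
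$$\mathbf E(X_1^*)^b\le C_b,\qquad\sup_z\mathbf P(X(n)\in[z,z+1])\le Cn^{-\theta+\varepsilon},\tag{A.1}$$
$$\mathbf P\big(\inf_{[0,n]}X\ge-y\big)\le C(1+y)^{s\hat\rho-\delta}n^{-\hat\rho+\varepsilon},\qquad\mathbf P\big(\sup_{[0,n]}X\le y\big)\le C(1+y)^{s\rho-\delta}n^{-\rho+\varepsilon}.\tag{A.2}$$

We use three classical facts [2, Sections 8.3, 8.4 and 8.9]:

* $d_N$ is regularly varying with index $\theta$;
* $\sup_z\mathbf P(S_N\in[z,z+1])\le C/d_N$, by the local limit theorems of Gnedenko and Stone;
* $\pi(N)=\mathbf P(\min_{i\le N}S_i\ge0)$ is regularly varying with index $-\hat\rho$.

By tightness there is $A$ with $\mathbf P(\max_{i\le N}|S_i|\le Ad_N)\ge1/2$ for all $N$. Dividing $k\ell$ steps into $k$ independent groups gives $\mathbf P(X_1^*>2Ad_{k\ell}/d_\ell)\le1/k$. Potter's bounds then give the first part of (A.1). They give the second part from the second fact.

By Harris' inequality for increasing events,
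$$\pi((k+n)\ell)\ge\pi(k\ell)\,\mathbf P(S_{k\ell}\ge d_{k\ell})\,\mathbf P\big(\min_{i\le n\ell}S_i\ge-d_{k\ell}\big).$$
So the last probability is at most $C(k/n)^{\hat\rho-\varepsilon}$. Take $k=\lceil C(1+y)^{s+\delta}\rceil$, so that $d_{k\ell}\ge yd_\ell$. Since $(s+\delta)(\hat\rho-\varepsilon)\le s\hat\rho-\delta$, the first part of (A.2) follows. The second is the same bound for $-S$.

### A.2. Words and weights

Label each closed block $+$ if $X\ge0$ throughout, $-$ if $X<0$ throughout, and $0$ otherwise. The letters $+$ and $-$ are never adjacent. Fix
$$0<\kappa<\min(1,\theta),\qquad\kappa\le\kappa'<\theta,\qquad B\ge2,\qquad c_3>0.$$
Consider a word with $N_0$ zeros, $N_-$ minus signs, and maximal $+$ runs of lengths $L_i$. Let $L$ be the largest $L_i$, or $0$ if there is none. Give the word the weight
$$W=B^{N_0}e^{-c_3N_-}\prod_i(1+L_i)^\kappa.$$
Let $W_n$ be the weight of the first $n$ letters. Define the *coarse word* and its weight $\overline W_n$ in the same way, but require $X<-1$ for the letter $-$.

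Changing a letter to $0$ does not decrease the weight. Consequently
$$W_n(X)\le\overline W_n(X-z)\qquad(0\le z<1).\tag{A.3}$$

Choose $\varepsilon$ so small that also $4\varepsilon<\min(1,\theta)-\kappa$ and $3\varepsilon<\theta-\kappa'$. Put $u=s\hat\rho$ and $v=s\rho-\delta>0$, and define
$$V(x)=(1+x)^u\quad(x\ge0),\qquad V(x)=(1-x)^{-v}\quad(x<0).$$
Then $u+v<s$, and
$$V(x+z)\le(1+|z|)^{u+v}\,V(x).\tag{A.4}$$

Let $\mathcal G_j$ be the event that $|X(i)|>R-1$ for $1\le i\le j$ and the $j$th letter is not $+$. Let $\mathcal G_0$ be the sure event.

**Lemma A.1.** *If $R$ is large, then uniformly in $|x|\le R+1$,*
$$\sum_{j\ge0}a_j(x)\le C,\qquad\text{where }a_j(x)=\mathbf E_x[\overline W_jV(X(j));\mathcal G_j].$$

*Proof.* Let $\zeta$ be the index of the first letter other than $+$. Weights factorize after such letters. By the Markov property, it suffices to prove that the ratio
$$\mathbf E_x[\overline W_\zeta V(X(\zeta))]/V(x)\tag{A.5}$$
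is bounded, and is at most some $\vartheta<1$ for large $|x|$.

For $x<0$ we have $\zeta=1$. By (A.1) and (A.4), the variables $V(X(1))/V(x)$ are uniformly integrable. So (A.5) is bounded and tends to $e^{-c_3}$ as $x\to-\infty$. For $x\ge0$, the same argument shows that the contribution of $\{\zeta\le3\}$ is bounded and tends to $0$ as $x\to\infty$.

Now let $x\ge0$ and $n\ge4$. Put
$$y=\min_{[n-1,n]}X,\qquad I=X(n-1)-y,\qquad J=X(n)-y.$$
The variables $I,J$ depend only on the increments in block $n$, and $V(X(n))\le(1+J)^{u+v}V(y)$. Set $r=\min(1,s)-\delta/2$, so that $v<r<\min(1,s)$.

As is usual in fluctuation theory, split $[0,n-1]$ into three intervals of integer length at least $n/6$. Condition on the increments in block $n$. On $\{\zeta=n\}$ the three intervals contribute as follows.

* On the first interval $X\ge0$. By (A.2) this has probability at most $C(1+x)^{u-\delta}n^{-\hat\rho+\varepsilon}$.
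* On the third interval $X(n-1)-X(t)\le I$. By time reversal and (A.2), this has probability at most $C(1+I)^vn^{-\rho+\varepsilon}$.
* We have $-I\le y<0$. Given all increments outside the middle interval, (A.1) gives $\mathbf P(|y|\le2^i)\le C(2^in^{-\theta+\varepsilon})^r$. Summing over $i\ge0$, the conditional mean of $V(y)\mathbf 1_{\{-I\le y<0\}}$ is at most $C(1+I)^{r-v}n^{-r\theta+\varepsilon}$.

Multiplying these bounds,
$$\mathbf E_x[V(X(n));\zeta=n]\le C(1+x)^{u-\delta}\,n^{-1-r\theta+3\varepsilon}\;\mathbf E[(1+J)^{u+v}(1+I)^r].$$

Apply the strong Markov property at the first time in block $n$ at which $X\le X(n-1)-z$. Together with (A.1), this gives $\mathbf E[(1+J)^{u+v};I\ge z]\le C\,\mathbf P(I\ge z)$ for $z\ge0$. Since $r<s$, the last expectation in the display is bounded.

Finally, $\overline W_\zeta=Bn^\kappa$ on $\{\zeta=n\}$, and $r\theta-3\varepsilon>\kappa$. So $\{\zeta\ge4\}$ contributes at most $C(1+x)^{-\delta}$ to (A.5). ∎

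**Lemma A.2.** *If $R$ is large, then*
$$\sup_{x\in\mathcal C}\mathbf E_x[W_n;T_1>n]\le Cn,\qquad\sum_{n\ge1}\sup_{x\in\mathcal C}\mathbf E_x\big[W_n(1+L)^{\kappa'-\kappa};T_1=n\big]\le C.$$

*Proof.* Let $X'=X-x+\lfloor x\rfloor$. This walk has finitely many possible starting points, so the suprema can be replaced by sums over them. On $\{T_1\ge n\}$ we have $|X'(i)|>R-1$ for $0<i<n$.

Take $R$ so large that Lemma A.1 holds for both $S$ and $-S$, and that for $|y|>R-1$
$$\mathbf E_y[\overline W_1;\text{the first letter is not }+]\le e^{-c_3}+B\,\mathbf P(X_1^*\ge R-2)\le\vartheta<1.$$
Use (A.3) and decompose the coarse word of $X'$. Words without $+$ contribute at most $B\vartheta^{n-1}$. Words whose last $+$ run occupies $[j,j']$ contribute at most
$$a_j(\lfloor x\rfloor)\,(1+j'-j)^\kappa\,\vartheta^{n-j'}.$$
Summing proves the first claim. It also bounds the part $L\le2$ of the second sum, because there $j'-j\le2$.

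For $L\ge3$, sum over the position $[i,i+L]$ of a longest run, over $j=n-i-L$, and over the finitely many values $z$ of $\lfloor X(n)\rfloor$. Reverse and negate the increments of $X$ on $[0,n]$, and let $X''$ be the resulting walk started at $z$. It has the law of the rescaled walk $-S$.

On the event under consideration, (A.3) gives
$$W_n\le\overline W_i(X')\,(1+L)^\kappa\,\overline W_j(X'').$$
With $L'=\lfloor L/3\rfloor$, the following also hold:

* $\mathcal G_i$ occurs for $X'$, and $X'\ge-1$ on $[i,i+L']$;
* $\mathcal G_j$ occurs for $X''$, and $X''\ge-1$ on $[j,j+L']$.

These two conditions and the two weights involve disjoint sets of increments, and they leave at least $L/3$ blocks unused. Integrating over the unused blocks, (A.1) bounds the probability of $\lfloor X(n)\rfloor=z$ by $CL^{-\theta+\varepsilon}$.

By (A.2), the two conditions with their weights contribute at most $Ca_i(\lfloor x\rfloor)L^{-\hat\rho+\varepsilon}$ and $Ca''_j(z)L^{-\rho+\varepsilon}$, where $a''$ refers to $-S$. By Lemma A.1, the total is at most
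$$C\sum_{L\ge3}L^{\kappa'-1-\theta+3\varepsilon}<\infty.\qquad∎$$

### A.3. Conclusion

By Lemma 3.3 we can choose $\bar\gamma$ with $\max(\gamma,1/2)<\bar\gamma<\min(h,1)$. Then $1/\bar\gamma-1<\min(1,\theta)$. Since $\gamma(1+\theta)>1$, we can take $\kappa$ slightly above $1/\bar\gamma-1$ and $\kappa'$ slightly below $\theta$ so that
$$\gamma\,(1/\bar\gamma+\kappa'-\kappa)>1.\tag{A.6}$$

Choose $c_3>0$ so that, for the exponent $\bar\gamma$, one has $\psi\le-3\bar\gamma c_3$ at all large levels. Applying (2.3) to each word $\mathsf w$ of length $n$,
$$\mathbb EZ_n(\nu;A)^{\bar\gamma}\le\sum_{\mathsf w}\mathbf P_\nu(A,\mathsf w)^{\bar\gamma}\,e^{c_1N_0-3\bar\gamma c_3N_-}.$$

Since $n\le(1+N_0+N_-)(1+L)$, we have $n^{\kappa'-\kappa}\le Ce^{c_3(N_0+N_-)}(1+L)^{\kappa'-\kappa}$. Therefore
$$n^{\bar\gamma(\kappa'-\kappa)}e^{c_1N_0-3\bar\gamma c_3N_-}\le C\big[W(1+L)^{\kappa'-\kappa}\big]^{\bar\gamma}\,Q^{1-\bar\gamma},$$
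where
$$Q=\Big[\big(e^{c_3+c_1/\bar\gamma}/B\big)^{N_0}\,e^{-c_3N_-}\prod_i(1+L_i)^{-\kappa}\Big]^{\bar\gamma/(1-\bar\gamma)}.$$

A word that occurs consists of $N_0+1$ possibly empty runs of a single sign, separated by zeros. The sum of $Q$ over one run is finite, because $\kappa\bar\gamma/(1-\bar\gamma)>1$. Hence the sum of $Q$ over all such words, of all lengths, is finite for large $B$. Fix such a $B$, and then take $R$ from Lemma A.2.

Let $e_n=\sup_{\nu(\mathcal C)=1}\mathbb EZ_n(\nu;T_1=n)^{\bar\gamma}$. Hölder's inequality, first over $\mathsf w$ and then over $n$, and Lemma A.2 give
$$\sum_nn^{\bar\gamma(\kappa'-\kappa)}e_n\le C.$$
As $b_1(n)\le e_n^{\gamma/\bar\gamma}$, one more application of Hölder's inequality yields
$$\sum_{k\le n<2k}b_1(n)\le Ck^{1-\gamma(1/\bar\gamma+\kappa'-\kappa)}.$$
By (A.6) the exponent is negative, which proves the first bound in (4.2).

The same computation with $A=\{T_1>n\}$ and $\kappa'=\kappa$ gives
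$$\mathbb EZ_n(\nu;T_1>n)^{\bar\gamma}\le C\,\mathbf E_\nu[W_n;T_1>n]^{\bar\gamma}\le Cn^{\bar\gamma}.$$
The second bound in (4.2) follows by Jensen's inequality. ∎
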